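\documentclass[preprint,12pt]{elsarticle}
\usepackage{amssymb}
\usepackage{amsmath}
\newcommand{\E}{\mathbb{E}}
\begin{document}

\begin{frontmatter}

\title{Rigorous bounds on the Curie line of the mixed-bond spin-1 Ising model for the Fe-Mn alloys}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
In this letter, we prove explicit upper and lower bounds on the Curie temperature of the quenched mixed-bond spin-1 Ising model of $\alpha$-Fe-Mn. Ferromagnetic order is established for every Mn concentration $q\le0.2$, although up to 36\% of the bonds are then antiferromagnetic. The proof combines a Peierls estimate for frustrated spin-1 systems with a count of bcc contours that lowers the usual growth constant from $3$ to less than $2.3$. The upper bound holds for all $q$. It compares the alloy with the pure spin-1 model at an explicit effective coupling, and it shows that the published effective-field transition line lies strictly inside the paramagnetic phase for all $0\le q\le0.2$.
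\end{abstract}

\end{frontmatter}

Phase diagrams of disordered magnets are commonly computed by closing exact spin identities with an approximation, as in effective field theory (EFT)~\cite{HK}. The error of such a closure is not controlled, and most controlled results concern spin $1/2$. For that case, random ferromagnets were compared with pure ones in Refs.~\cite{FG,Berg}. Order in the presence of antiferromagnetic bonds was proved on the square lattice when these bonds are rare~\cite{ARS,HM}, and by Chayes, Chayes and Fr\"ohlich under a percolation condition when they are sufficiently weak~\cite{CCF}. For pure systems, Fisher's self-avoiding walk bound~\cite{Fisher} was recently sharpened for spin $1/2$ on the simple cubic lattice~\cite{Qiu}, and S\'a Barreto and Mota gave upper bounds for spin 1~\cite{SBM}. None of these works covers a frustrated spin-1 system on the bcc lattice.

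Such a system was proposed by Freitas, de Albuquerque, Fittipaldi and Moreno~\cite{FAFM} for the $\alpha$ phase of Fe-Mn, which extends to about 20 at.\,\% Mn. It has strong ferromagnetic Fe-Fe bonds and weak antiferromagnetic Fe-Mn and Mn-Mn bonds. Those authors derived a transition line $T_{\rm EFT}(q)$ from a one-spin cluster and compared it with experiment. The alloy has since been studied with models fitted to first-principles data~\cite{Schneider}. To our knowledge, it has not been shown that the mixed-bond model orders over the experimental range, nor on which side of $T_{\rm EFT}$ its true Curie temperature $T_c$ lies.

In this letter, we answer both questions. With the parameters of Ref.~\cite{FAFM} and $k_B=1$, we prove that
\begin{equation}\label{main}
0.27\,J_1\ \le\ T_c(q)\ \le\ 5\,\E|J_{ij}|\ <\ T_{\rm EFT}(q)\qquad(0\le q\le0.2),
\end{equation}
where $J_1$ is the Fe-Fe coupling and $\E$ is the average over the bonds. This follows from three general criteria, Eqs.~(\ref{upper}), (\ref{pure}) and (\ref{lower}), which give sharper values at each concentration.

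The model is defined and the criteria are derived in Section~\ref{s1}. They are applied to Fe-Mn in Section~\ref{s2}, and Section~\ref{s3} contains our conclusions.

\section{Model and Formalism}\label{s1}

We consider the Hamiltonian
\begin{equation}
\mathcal H=-J_1\sum_{\langle i,j\rangle}\eta_{ij}S_iS_j,\qquad S_i\in\{0,\pm1\},
\end{equation}
on the bcc lattice, whose coordination number is $Z=8$. The $\eta_{ij}=J_{ij}/J_1$ are independent and quenched. They take the values $1$, $-\lambda$, $-\gamma$ with probabilities $p^2$, $2pq$, $q^2$, where $p=1-q$ and $\lambda,\gamma\ge0$. A bond with $\eta=1$ is called strong, and $K=J_1/T$.

The thermal average in a box $\Lambda$ with boundary spins $\tau$ is written $\langle\cdot\rangle_\Lambda^\tau$. We define $T_c(q)$ as the supremum of the temperatures at which, almost surely, some Gibbs state has a nonzero magnetization at some site. For the pure model ($q=0$) we put $m_\Lambda(K)=\langle S_0\rangle^+_\Lambda$ and $K_c=\inf\{K:\lim_\Lambda m_\Lambda(K)>0\}$.

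Two classical facts will be used.
\begin{itemize}
\item[(G)] For even single-spin laws and nonnegative pair couplings and fields, the average of a product of spins is nonnegative and nondecreasing in each coupling and field. It also bounds the modulus of the same average for any couplings and fields of smaller or equal modulus~\cite{Ginibre}.
\item[(GHS)] In a spin-1 ferromagnet with fields $h_j\ge0$, one has $\langle S_i\rangle_h\le\sum_jh_j\langle S_iS_j\rangle_{h=0}$. This follows from concavity of the magnetization~\cite{GHS}, since a spin 1 is the mean of two ferromagnetically coupled $\pm1$ spins~\cite{Griffiths}.
\end{itemize}

\paragraph{Average over the bonds}
We begin with the paramagnetic side. By (G), $\sup_\tau|\langle S_0\rangle^\tau_\Lambda|$ is at most the magnetization of the ferromagnet with couplings $K|\eta_{ij}|$ and plus boundary spins. Define
\begin{gather*}
C=\E\cosh(K\eta),\qquad D=\E\sinh(K|\eta|),\\
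\bar K=\operatorname{artanh}(D/C),\qquad L=\tfrac12\ln(C^2-D^2).
\end{gather*}
If $\eta'$ is an independent copy of $\eta$, then
\begin{equation}\label{cosh}
C^2-D^2=\E\cosh\big(K(|\eta|-|\eta'|)\big),
\end{equation}
so $L\ge0$.

Fix all couplings except one, $k=K|\eta_{ij}|$. The magnetization $m(k)$ and the partition function $\Xi(k)$ are both nondecreasing by (G). Chebyshev's inequality gives $\E\,m\le\E[m\,\Xi]/\E\,\Xi$. The right side is the magnetization of the system in which this bond has weight
\[
\E\,e^{kS_iS_j}=\exp\big(\bar KS_iS_j+LS_i^2S_j^2\big).
\]
For spin $1/2$ the last term is constant, and one arrives at a bound of the type of Refs.~\cite{FG,Berg}. For spin 1 it has to be removed.

Let $\nu$ be the Gibbs measure with $S_i^2S_j^2$ replaced by $S_i^2+S_j^2$. Since
\[
S_i^2S_j^2=S_i^2+S_j^2-1+\mathbf 1\{S_i=S_j=0\}
\]
and $L\ge0$, the measure with the biquadratic term is a convex combination of $\nu$ and $\nu(\,\cdot\,|\,S_i=S_j=0)$. (For a boundary bond it equals $\nu$.) The conditioning deletes all bonds at $i$ and $j$, and sets $S_0=0$ if $0\in\{i,j\}$. By (G) it cannot raise the magnetization. Hence $\E\,m\le\nu(S_0)$.

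The measure $\nu$ is again a pair ferromagnet with even single-spin laws, so we may treat every bond in turn. Thus $\E\sup_\tau|\langle S_0\rangle^\tau_\Lambda|$ is bounded by the plus magnetization of a homogeneous model with coupling $\bar K$. In that model the states $\pm1$ have weight $y=e^{ZL}$ and the state $0$ has weight 1.

\paragraph{Removal of the crystal field}
We next trade the weight $y$ for a larger coupling. Let $\mu_Q$ be the law of variance one that gives probability $Q/2$ to each of $\pm Q^{-1/2}$ and $1-Q$ to $0$. We claim that in a ferromagnet with even single-spin laws and nonnegative fields, $\langle S_0\rangle$ does not decrease when $\mu_{Q'}$ is replaced at one site $i$ by $\mu_Q$ with $Q\le Q'$. The proof uses the duplicate variables of Ginibre and Wells~\cite{Ginibre,MSW}, with a convexity argument in place of Wells's moment condition.

Represent the fields as couplings to an extra spin $S_g=\pm1$, so that the observable becomes $S_0S_g$. Let $S,S'$ be independent copies of the system with $i$ deleted. Let $s$ and $s'$ be independent with laws $\mu_Q$ and $\mu_{Q'}$, and put $S_i=s$, $S'_i=s'$. Set $t=(S+S')/2$ and $d=(S-S')/2$, and let $H_t=\sum_uK_{iu}t_u$ and $H_d=\sum_uK_{iu}d_u$, where $K_{iu}$ are the couplings at $i$. The change in magnetization has the sign of
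\[
\Delta=\E_{s,s'}\big\langle(t_0d_g+d_0t_g)\,e^{(s+s')H_t+(s-s')H_d}\big\rangle .
\]
Condition on $|t_u|$ and $|d_u|$ for all $u\ne i$. The a priori law of $(t_u,d_u)$ is even in each variable, and $S_uS_w+S'_uS'_w=2(t_ut_w+d_ud_w)$. So the signs of $t$ and the signs of $d$ form two independent zero-field Ising ferromagnets.

In the Fortuin--Kasteleyn representation~\cite{FK}, the clusters of such a ferromagnet carry independent uniform signs. For $u\ne i$, the average $\langle t_ue^{\alpha H_t}\rangle$ is therefore a nonnegative combination of functions $\sinh(\alpha c_1)\prod_{n\ge2}\cosh(\alpha c_n)$ with $c_n\ge0$. Because $\sinh(\alpha c)/\alpha=\int_0^c\cosh(\alpha x)\,dx$, each nonzero term has the form $\alpha\rho(\alpha)$ with $\rho$ even and log-convex. For $u=i$ we have $t_i=\alpha/2$ with $\alpha=s+s'$, and $\langle e^{\alpha H_t}\rangle$ is even and log-convex, so the form is the same. The same holds for $d$, with $\alpha=s-s'$.

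After symmetrizing in the sign of $s'$, we find that $\Delta$ is a nonnegative combination of terms $\E_{s,s'}[(s^2-s'^2)\Psi(s,s')]$, where
\[
\Psi(s,s')=\rho(s+s')\tilde\rho(s-s')+\rho(s-s')\tilde\rho(s+s')
\]
and $\rho,\tilde\rho$ are even and log-convex. The function $\Psi$ is symmetric, and it is even and convex in each variable. It is thus nondecreasing in $|s|$ and in $|s'|$. With $a=Q^{-1/2}\ge a'=Q'^{-1/2}$, each term equals
\[
(Q'-Q)\Psi(a,a')+(1-Q')\Psi(a,0)-(1-Q)\Psi(a',0)\ \ge\ 0 .
\]
This proves the claim.

In the homogeneous model, $S_i/\sqrt{Q'}$ has law $\mu_{Q'}$ with $Q'=2y/(1+2y)$. Replace this law by $\mu_{2/3}$ at every site, and put $\theta=3Q'/2$. The result is the ordinary spin-1 model with coupling $\theta\bar K$ and boundary coupling $\sqrt\theta\,\bar K$, and the observable acquires a factor $\sqrt\theta$. We have $1\le\theta\le3/2$, and $\theta\le y^{1/3}$ by the arithmetic--geometric mean inequality. One more use of (G) gives our first criterion:
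\begin{equation}\label{upper}
\begin{gathered}
\E\sup_\tau|\langle S_0\rangle_\Lambda^\tau|\le\sqrt{3/2}\;m_\Lambda(K_{\rm eff}),\\
K_{\rm eff}=(C^2-D^2)^{Z/6}\operatorname{artanh}(D/C).
\end{gathered}
\end{equation}
If $K_{\rm eff}<K_c$, then almost surely every local magnetization vanishes in every Gibbs state. This excludes ferromagnetic, antiferromagnetic and spin-glass order. Note that $K_{\rm eff}$ increases with $K$ and equals $K$ at $q=0$.

\paragraph{The pure model}
To make Eq.~(\ref{upper}) explicit we need a lower bound on $K_c$. We delete one site at a time, in the spirit of Ref.~\cite{Fisher}. For a finite set $V$, let $g_V(i,j)=\langle S_iS_j\rangle_V$ with free boundary, and let $b_V(j)$ be the number of neighbours of $j$ outside $V$. Fix $i\in V$ and put
\[
V'=V\setminus\{i\},\qquad H=K\sum_uS_u,\qquad Y=\langle e^H\rangle_{V'},\qquad v=\langle H^2\rangle_{V'},
\]
where $u$ runs over the neighbours of $i$ in $V$.

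Summing over $S_i$ gives $g_V(i,i)=2Y/(1+2Y)$. As a function of $\ln Y\ge0$ this is concave, with value $2/3$ and slope $2/9$ at the origin. Integrating (GHS) along the fields $xH$, $0\le x\le1$, gives $\ln Y\le v/2$. Hence
\begin{equation}\label{diag}
g_V(i,i)\le(6+v)/9 .
\end{equation}
For $j\ne i$, the same summation and (GHS) give
\begin{equation}\label{off}
g_V(i,j)=g_V(i,i)\,\frac{\langle S_je^H\rangle_{V'}}{Y}\le g_V(i,i)\,K\sum_ug_{V'}(u,j).
\end{equation}
For $\varepsilon>0$ define $F_V(i)=\sum_{j\in V}g_V(i,j)\,[Kb_V(j)+\varepsilon]$. We have $b_V(j)=b_{V'}(j)-1$ at the neighbours of $i$, and $b_V(j)=b_{V'}(j)$ elsewhere in $V'$. Equation~(\ref{off}) then yields
\begin{equation}\label{rec}
F_V(i)\le g_V(i,i)\Big[Kb_V(i)+\varepsilon+K\sum_uF_{V'}(u)-v\Big].
\end{equation}
The correlations that enlarge the bound (\ref{diag}) thus reduce the bracket in (\ref{rec}).

Let $M\ge1$ and $B=K[1+(Z-1)M]+\varepsilon$, and suppose $6+B\le6\sqrt M$. Then $F_V(i)\le M$ whenever $b_V(i)\ge1$, by induction on $|V|$. Indeed, $b_{V'}(u)\ge1$ for every $u$, so
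\[
F_V(i)\le\frac{(6+v)(B-v)}9\le\frac{(6+B)^2}{36}\le M .
\]
By (\ref{rec}), $F_V(i)\le\varepsilon+ZKM$ also when $b_V(i)=0$. Hence $g(0,j)=\sup_Vg_V(0,j)$ is summable. By (GHS), $m_\Lambda(K)\le K\sum_jg(0,j)b_\Lambda(j)$, the sum running over $j\in\Lambda$, and this tends to zero.

A suitable $\varepsilon$ exists whenever $K<6(\sqrt M-1)/[1+(Z-1)M]$. The choice $\sqrt M=1+\sqrt{Z/(Z-1)}$ gives our second criterion:
\begin{equation}\label{pure}
K_c\ \ge\ \frac3{Z-1+\sqrt{Z(Z-1)}}\,,
\end{equation}
which exceeds $0.2071$ for $Z=8$. So far the lattice has entered only through $Z$.

\paragraph{Weight of a contour}
We turn to the ordered side, where (G) is of no help because of frustration. Take plus boundary spins. Let $O$ consist of the exterior of $\Lambda$ and all sites joined to it by a path of strong bonds on which every spin is $+1$. If $0\notin O$, let $A$ be the connected component of the origin in the complement of $O$.

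The set $A$ is finite and connected. Its complement is connected as well, because $O$ is connected and touches every other component. We call any nonempty set with these properties a droplet, and write $\partial A$ for the set of bonds leaving it.

Fix the couplings and a droplet $A\subset\Lambda$. Let $U$ be the set of sites of $A$ that lie on a strong bond of $\partial A$. If $A$ is the component of the origin, all its outer neighbours are $+1$ and $S_u\le0$ on $U$. Conditioning on the spins outside $A$ bounds the probability $P_A$ of this event by $N/\Xi$. Here $\Xi=\sum_Sw(S)$ over configurations on $A$, $N$ is the same sum restricted to $S\le0$ on $U$, and
\[
w(S)=\exp\Big(K\sum_{\langle i,j\rangle\subset A}\eta_{ij}S_iS_j+\sum_{i\in A}h_iS_i\Big),\qquad h_i=K\sum_{e\in\partial A,\ e\ni i}\eta_e .
\]

Reversing the spins in $A$ gains nothing at a site where $S_u=0$, so we use two maps at once. For $S$ contributing to $N$, let $W=\{u\in U:S_u=0\}$. Define $S^\pm$ to be $+1$ on $W$ and $\pm S$ on $A\setminus W$. In the product $w(S^+)w(S^-)$, the bonds between $W$ and $A\setminus W$ cancel, and so do the fields on $A\setminus W$. Therefore
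\[
\frac{w(S)}{\sqrt{w(S^+)w(S^-)}}=\exp\Big(\sum_{i\in A\setminus W}h_iS_i-\sum_{i\in W}h_i-K\sum_{e\subset W}\eta_e\Big).
\]
On $U\setminus W$ we have $S_i=-1$, and on $A\setminus U$ we have $h_i\le0$. In both cases $h_iS_i\le-h_i$. The map $S\mapsto S^+$ is injective, and $S\mapsto S^-$ is injective for each fixed $W$. The Cauchy--Schwarz inequality now gives
\begin{equation}\label{cs}
P_A\le\exp\Big(-K\sum_{e\in\partial A}\eta_e\Big)\Big[\sum_{W\subset U}\exp\Big(-2K\sum_{e\subset W}\eta_e\Big)\Big]^{1/2}.
\end{equation}

As in the spin-$1/2$ argument~\cite{HM,Pei}, we take a fractional power before averaging. For $0<K_0\le K$ we have $P_A\le P_A^{K_0/K}$, and $x\mapsto x^{K_0/K}$ is subadditive. So (\ref{cs}) remains true with $K_0$ in place of $K$ on its right side.

Suppose that $\E\,e^{-2K_0\eta}\le1$. Average first over the bonds inside $A$, on which $U$ does not depend. By Jensen's inequality the last factor of (\ref{cs}) contributes at most $2^{|U|/2}$. Since $|U|$ is at most the number of strong bonds in $\partial A$, we obtain
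\begin{equation}\label{weight}
\E\,P_A\le\zeta^{|\partial A|},\qquad\zeta=\sqrt2\,p^2e^{-K_0}+2pq\,e^{\lambda K_0}+q^2e^{\gamma K_0}.
\end{equation}

\paragraph{Number of contours}
The usual count of order $3^n$ for contours of $n$ bonds~\cite{Ruelle} is not enough, because $\zeta>1-p^2=0.36$ at $q=0.2$. We shall prove that
\begin{equation}\label{count}
{\sum_A}'\,z^{|\partial A|}\le z^4\qquad\text{for } z=0.436,
\end{equation}
where the sum contains one droplet from each translation class.

The bcc lattice is generated by the bond vectors
\[
e_1=(1,1,1),\quad e_2=(1,-1,-1),\quad e_3=(-1,1,-1),\quad e_4=(-1,-1,1),
\]
whose only relation is $e_1+e_2+e_3+e_4=0$. Second neighbours differ by 2 in one coordinate and have four common nearest neighbours. Call a cycle of four bonds a skew square if both its diagonals join second neighbours.

Modulo 2, every cycle is a sum of rhombi $(e_i,e_j,-e_i,-e_j)$ and of cycles $(e_1,e_2,e_3,e_4)$. The latter are skew squares. In a rhombus the diagonal $e_i+e_j$ joins second neighbours, and a third common neighbour of these splits the rhombus into two skew squares. So the skew squares generate all cycles.

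Translate $A$ so that its lexicographically largest site is the origin. We discover $A$ by revealing whether sites are in or out. At the start, the origin is revealed as in and the four sites $(1,\pm1,\pm1)$ as out. At each stage, let $\Gamma\subset\partial A$ be the set of bonds joining revealed sites with different labels. An unrevealed site is called mixed if it has revealed neighbours of both labels. We repeat the following moves, breaking ties by a fixed order.
\begin{itemize}
\item[I.] If there is a mixed site, reveal it.
\item[II.] Otherwise, find a skew square $(u,w,a,b)$, in cyclic order, with $u$ in, $w$ out and $a,b$ unrevealed. Reveal $a$ and $b$. If $w$ and $b$ have different labels, reveal all their common neighbours. Do the same for $u$ and $a$.
\end{itemize}
Each move enlarges $\Gamma$, so eventually neither move is available.

At that point every skew square contains an even number of bonds of $\Gamma$. This is automatic if its four sites are revealed. If exactly three are revealed, it holds because the fourth is not mixed. If at most two are revealed, a bond of $\Gamma$ in the square would allow move II. Thus $\Gamma$ meets every cycle evenly and is the boundary of some set of sites. Since $\Gamma$ is a nonempty subset of $\partial A$, and $A$ and its complement are connected, $\Gamma=\partial A$. Different droplets therefore give different completed runs.

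Give each outcome of a move the weight $z^n$, where $n$ is the number of bonds it adds to $\Gamma$. The total weight of move I is at most $2z<1$.

In move II, the pair $w,b$ has two common neighbours besides $u$ and $a$; let $k$ of them be already revealed. Define $l$ likewise for the pair $u,a$. These four sites are distinct, as they lie two on each sublattice. No site is mixed, so the $k$ revealed neighbours of $b$ are in and the $l$ revealed neighbours of $a$ are out. Every further site revealed in the move is adjacent to both labels and contributes a factor at most $2z$. Taking $(a,b)$ to be (in, in), (out, out), (out, in) and (in, out) in turn, the total weight is at most
\[
\sigma_{kl}=z^{1+l}(2z)^{2-k}+z^{1+k}(2z)^{2-l}+z(2z)^{4-k-l}+z^{3+k+l}.
\]
This is symmetric in $k$ and $l$, and at $z=0.436$
\begin{align*}
\sigma_{00}&=9z^3+16z^5<0.999, & \sigma_{11}&=8z^3+z^5<0.68,\\
\sigma_{10}&=2z^2+13z^4<0.86, & \sigma_{21}&=3z^2+2z^4+z^6<0.65,\\
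\sigma_{20}&=z+4z^3+5z^5<0.85, & \sigma_{22}&=z+2z^3+z^7<0.61.
\end{align*}
We can therefore run the procedure at random, choosing each outcome with probability at least its weight. It then follows the run of $A$ with probability at least $z^{|\partial A|-4}$. These events are disjoint, which proves (\ref{count}).

It remains to sum over the droplets containing the origin. Let $n=|\partial A|$, and let $n_i$ of these bonds be parallel to $e_i$. Any three of the $e_i$ form a lattice basis, and at most $n_i/2$ lattice lines parallel to $e_i$ meet $A$. The Loomis--Whitney inequality~\cite{LW} bounds $|A|^2$ by the product of three such numbers of lines. Choosing the three smallest $n_i$ gives $|A|\le(n/8)^{3/2}$.

Each translation class has $|A|$ members that contain the origin. Assume $\zeta\le0.43$ and put $\delta=\ln(0.436/0.43)$. By (\ref{weight}) and (\ref{count}), the averaged probability that $0\notin O$ is at most
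\[
z^4\sup_{n>0}\,(n/8)^{3/2}e^{-\delta n}=z^4\Big(\frac{3}{16\,e\,\delta}\Big)^{3/2}<0.0362\times11.2<0.41 .
\]
Since $S_0=1$ when $0\in O$, we have our third criterion:
\begin{equation}\label{lower}
\begin{gathered}
\text{if }\ \zeta\le0.43\ \text{ and }\ \E\,e^{-2K_0\eta}\le1,\\
\text{then }\ \E\langle S_0\rangle^+_\Lambda\ge0.18\ \text{ for all }K\ge K_0\text{ and all }\Lambda .
\end{gathered}
\end{equation}
By Fatou's lemma, with positive probability some limit of plus states has $\langle S_0\rangle>0$. Ergodicity of the couplings then gives a magnetized Gibbs state almost surely. Thus the system is ferromagnetic at every $0<T\le J_1/K_0$.

\section{Remarks and Discussion}\label{s2}

We now take $\lambda=0.03$, $\gamma=0.05$ and $0\le q\le0.2$, as in Ref.~\cite{FAFM}. All bounds are in units of $J_1$. They hold for any dependence $J_1(q)$, including the nonlinear one proposed there. The line of that reference is $T_{\rm EFT}=J_1/K$, where $K$ is the smallest positive root of
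\begin{equation}\label{eft}
8\big[p^2f(K)-2pq\,f(\lambda K)-q^2f(\gamma K)\big]=1,\qquad f(x)=\frac{2\sinh x}{1+2\cosh x}.
\end{equation}
Put $\omega=2pq\lambda+q^2\gamma$ and $r=\E|\eta|=p^2+\omega$. In the range considered, $\omega\le0.0116$ and $r\ge0.6516$. We verify the three inequalities of Eq.~(\ref{main}) in order.

For the first, take $K_0=3.6$. At $q=0.2$ one has $\zeta<0.0248+0.3566+0.0479<0.43$ and $\E\,e^{-2K_0\eta}<0.46$. Both quantities increase with $q$. So (\ref{lower}) gives $T_c\ge J_1/3.6>0.27J_1$ on the whole range.

For the second, take $K=0.2/r<0.307$. Write $\bar K=[\phi(K)-\phi(-K)]/2$ with $\phi(x)=\ln\E\,e^{x|\eta|}$. The third derivative of $\phi$ is a third central moment of a variable in $[0,1]$, so its modulus is at most $1/4$. Taylor's formula gives
\[
\bar K\le rK+K^3/24<0.20121 .
\]
The variance of $|\eta|$ is at most $r(1-r)<0.2271$. Since $\cosh(Kx)-1\le x^2(\cosh K-1)$ for $|x|\le1$, Eq.~(\ref{cosh}) gives
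\[
C^2-D^2\le1+2r(1-r)(\cosh K-1)<1.0216 .
\]
Hence $K_{\rm eff}<0.20121\times1.029<0.2071$. By (\ref{upper}) and (\ref{pure}), $T_c\le5rJ_1$.

For the third, note that $\frac23x(1-x^2/6)\le f(x)\le\frac23x$ for $x\ge0$. This is seen by clearing the denominator and comparing Taylor coefficients. At $K=0.198/r<0.304$, the left side of (\ref{eft}) is at least
\[
\tfrac{16}3\,rK\Big(1-\frac{2\omega}r-\frac{K^2}6\Big)>1.056\times0.948>1 .
\]
It vanishes at $K=0$, so $T_{\rm EFT}>5.05\,rJ_1$. This completes the proof of (\ref{main}).

Table~\ref{tab} gives the bounds at individual concentrations. The entries follow by substitution in the closed formulas above, and the bounds are rounded in the safe direction. The row marked ``series'' combines Eq.~(\ref{upper}) with the estimate $K_c=0.224655(2)$ of Butera and Comi~\cite{BC}. It is conditional on that estimate, whereas the two rows marked ``proved'' are unconditional.

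\begin{table}[htb]
\centering
\begin{tabular}{lccccc}
\hline
$q$ & 0 & 0.05 & 0.10 & 0.15 & 0.20\\
\hline
$T_{\rm EFT}/J_1$, Eq.~(\ref{eft}) & 5.30 & 4.76 & 4.25 & 3.76 & 3.30\\
Upper bound (proved) & 4.83 & 4.40 & 3.99 & 3.60 & 3.24\\
Upper bound (series) & 4.46 & 4.06 & 3.68 & 3.33 & 3.00\\
Lower bound (proved) & 0.83 & 0.71 & 0.60 & 0.47 & 0.27\\
\hline
\end{tabular}
\caption{Bounds on $T_c/J_1$. The lower bounds use Eq.~(\ref{lower}) with $K_0=1.2$, $1.4$, $1.65$, $2.1$ and $3.6$.}
\label{tab}
\end{table}

With the series value, the true Curie temperature is below $T_{\rm EFT}$ by about 16\% at $q=0$ and by at least 9\% at $q=0.2$. This affects the exchange constant. For $J_1(0)=17$~meV, Eq.~(\ref{eft}) gives about 1046~K, close to the 1043~K of iron, but the model itself cannot order above 953~K. Reproducing iron requires $J_1(0)>18.6$~meV, and the series value corresponds to 20.2~meV. Our bounds do not exclude a good fit to the measured concentration dependence after this rescaling.

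Equation~(\ref{pure}) also applies to other lattices. For $Z=3$, $4$ and $6$ it gives $T_c/J_1\le1.484$, $2.155$ and $3.493$. The corresponding bounds of Ref.~\cite{SBM} are $1.591$, $2.322$ and $3.678$.

The two proved curves remain far apart, so they do not determine $T_c(q)$. The case $q=0$ suggests that most of the gap comes from the contour argument. The upper bound discards the signs of the weak bonds, which carry less than 2\% of $\E|\eta|$ in this range. It would be less informative for strong antiferromagnetic couplings.

\section{Conclusions}\label{s3}

The frustrated mixed-bond spin-1 Ising model of Fe-Mn has a ferromagnetic phase at every concentration $0\le q\le0.2$, and its Curie temperature lies between two explicit curves. The upper curve is strictly below the effective-field line throughout this range, so that line overestimates the transition temperature of the model. Any better lower bound on the single constant $K_c$ improves the upper curve at all concentrations through Eq.~(\ref{upper}). Finding a lower curve of comparable accuracy in the presence of frustration remains open.

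\end{document}
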